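\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\subhead}[1]{\refstepcounter{theorem}\subsection*{\thetheorem\quad #1}}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
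\newcommand{\cp}{\mathcal{P}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wed}{{\textstyle\bigwedge}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Lie Algebra Models for Schubert Varieties and
Cachazo--Douglas--Seiberg--Witten Nilpotency at Higher Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\fg$ of rank $\ell$ and dual Coxeter number
$h$, with its normalized invariant form $\ip{\;,\;}$. For an integer $m\ge1$,
the \emph{level}, let $R_m$ be the exterior algebra on $2m$ copies of
$\fg\simeq\fg^*$, indexed by the integers $n$ with $0<|n|\le m$. The $n$-th
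copy gives a tautological element $X_n\in\fg\otimes R_m^1$. Put
\[
X=\sum_n X_nt^n,\qquad [X,X]=\sum_n F_nt^n,\qquad
S=\sum_{n=1}^m n\,\ip{X_n,X_{-n}} .
\]
Each $F_n$ lies in $\fg\otimes R_m^2$. Taking the ideals generated by their
components, we define
\[
B_m:=R_m/\ip{F_n:\ |n|>m},\qquad A_m:=R_m/\ip{F_n:\ n\in\bz}.
\]
The rule $DX_n=-\frac12F_n$ defines an odd derivation of $B_m$, and $D^2=0$ on
the invariants $B_m^\fg$ (see Section 3). For $m=1$ we have $D=0$.

The level one algebras have been much studied. Cachazo, Douglas, Seiberg and
Witten conjectured that (i) $S$ generates $A_1^\fg$, (ii) $S^h=0$, and (iii)
$S^{h-1}\ne0$. The classical types were treated in \cite{CDSW,W} and $G_2$ in
\cite{EK}. Kumar \cite{K3} proved (i) for all $\fg$, and Cederwall and Ferretti
\cite{CF} settled the exceptional types. The main theorem of \cite{K3} is
topological. Let $\cy$ be the affine Grassmannian of $\fg$ and $C$ the
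fundamental alcove. The Bruhat cells of $\cy$ are indexed by the dominant
alcoves. Let $\cy_k$ be the union of the $k^\ell$ cells whose alcoves lie in
$kC$. Kumar's theorem is an isomorphism of graded algebras
\begin{equation}\label{kumar}
B_1^\fg\simeq H^*(\cy_2).
\end{equation}
He extended it to symmetric pairs in \cite{K4}. Robles \cite{R} found a
counterpart for the horizontal Schubert varieties in finite dimensional flag
varieties. In all these results the Schubert varieties are tangent to the
degree one part of a grading, and no differential appears.

Our purpose is to remove this restriction. The main result,
Theorem~\ref{main}, extends \eqref{kumar} to \emph{every finite union of
Schubert varieties} in the flag variety $\cg/\cp$ of \emph{any symmetrizable
Kac--Moody group}, where $\cp$ is a parabolic subgroup of finite type. Let
$\fl\oplus\fu$ be the Levi decomposition of the Lie algebra of $\cp$. Take a
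graded $\fl$-stable ideal $I$ of finite codimension in $\Wed\fu$ which is stable
under both the boundary and the coboundary operator. We show that the finite
dimensional differential graded algebra
\[
\bigl[(\Wed\fu/I)\otimes(\Wed\fu^-/\bar I)\bigr]^\fl
\]
computes the cohomology ring of an explicit union of Schubert varieties. Every
finite union arises in this way, and we determine its smallest such model. Ideals
of $\cp$ give models with quadratic relations. In particular,
\[
H^*(B_m^\fg,D)\simeq H^*(\cy_{m+1})\qquad\text{for all }m\ge1 .
\]

From this we obtain a form of the nilpotency statement at every level
(Theorem~\ref{level}). The algebra $H^*(B_m^\fg,D)$ has natural generators
$S,x_2,\dots,x_\ell$. All but the first vanish in $A_m$, and
\[
H^*(B_m^\fg,D)/\ip{x_2,\dots,x_\ell}\simeq\bc[S]/\ip{S^{m(h-1)+1}} .
\]
Hence $S^{m(h-1)+1}=0$ in $A_m$, which for $m=1$ is part (ii) of the
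conjecture. In Section 4 we show that this exponent is the exact order of $S$
in $A_m$ for types $A$ and $C$, but not for $G_2$ when $m$ is large. Thus part
(iii) does not carry over to $A_m$. We do not determine the exact order in the
remaining cases.

The proof of \eqref{kumar} in \cite{K3} uses the fact that the Belkale--Kumar
product \cite{BK} equals the cup product on $\cy_2$. This already fails on
$\cy_3$ for $\mathfrak{sl}_2$. We work instead with invariant differential
forms, following Kostant \cite{Ko1} and Kumar \cite{K1}. The key point is that
Kostant's Hodge theory descends to $\Wed\fu/I$. This gives the dimension of the
cohomology of the model, and integration over Schubert cells then identifies
the ring.

\section{A topological model for $B_I^\fl$}

\subhead{Notation and Preliminaries}\label{prelim}

All cohomology has complex coefficients. Our reference for Kac--Moody theory is
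\cite{K2}. Let $\tg=\fn^-\oplus\fh\oplus\fn$ be a symmetrizable Kac--Moody
algebra, possibly finite dimensional, with invariant form $\ip{\;,\;}$, Weyl
group $\cw$ and Borel subalgebra $\fb=\fh\oplus\fn$. Let $\rho$ be a weight
equal to $1$ on all simple coroots. Write $z\mapsto\bar z$ for the antilinear
automorphism of $\tg$ which fixes the unitary form.

Let $\fp=\fl\oplus\fu$ be a standard parabolic subalgebra with
$\dim\fl<\infty$, so that $\tg=\fu^-\oplus\fl\oplus\fu$. Give the simple roots
of $\fl$ \emph{height} $0$ and the other simple roots height $1$. This grading
is induced by an element of $\fh$, and $\Wed\fu$ has finite dimension in each
height. We identify $\fu^-$ with $\tg/\fp$. It is then a locally finite
$\fp$-module, and $\Wed\fu^-$ is the graded dual of $\Wed\fu$.

Let $\cg\supset\cp\supset\cb$ be the minimal Kac--Moody group and the subgroups
corresponding to $\fp$ and $\fb$, and let $\ck\subset\cg$ be the unitary form.
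Let $\cw'$ be the set of shortest representatives of $\cw/\cw_\fl$. Then
\[
\cx:=\cg/\cp=\ck/(\ck\cap\cp)=\bigsqcup_{w\in\cw'}\cb w\cp/\cp .
\]
Denote the closures of the cells by $\cx_w$, and let $\{\eps^w\}$ be the basis
of $H^*(\cx)$ dual to their fundamental classes. For $w\in\cw$ put
\[
\Phi_w=\{\al>0:\ w\al<0\},\qquad
\fn_w=\bigoplus_{\al\in\Phi_w}\tg_{-\al},
\]
and let $e_w$ span the top exterior power of $\fn_w$. The weight of $e_w$ is
$w^{-1}\rho-\rho$. If $w\in\cw'$, then $\fn_w\subset\fu^-$.

The algebra $\Wed\fu$ carries two $\fl$-equivariant differentials. The first is
the boundary operator $\partial$ of the Lie algebra $\fu$. It commutes with
$\ad\fp$ and satisfies
\begin{equation}\label{cartan}
\partial\,\mu(x)+\mu(x)\,\partial=-\ad x\qquad(x\in\fu),
\end{equation}
where $\mu(x)$ is left multiplication by $x$. The second is the coboundary
operator $d$ of $\fu^-$, which is a derivation. Put
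$\Box=d\partial+\partial d$. We use the following two known results.

\medskip\noindent
{\bf (L)} (Kostant, Garland--Lepowsky \cite{GL}, Kumar; see
\cite[\S\S3.2, 3.4]{K2}.) \emph{The operator $\Box$ is the action of a central
element of $U(\fl)$, and
\[
\Ker\Box=\Ker d\cap\Ker\partial=\bigoplus_{w\in\cw'}M_w .
\]
The $M_w\subset\Wed^{\ell(w)}\fu$ are pairwise non-isomorphic irreducible
$\fl$-modules. The weight $\rho-w^{-1}\rho$ has multiplicity one in $\Wed\fu$,
and its weight space generates $M_w$.}

\medskip
It follows that $e_w$ annihilates the images of $d$ and $\partial$, since these
operators preserve weights and change the exterior degree.

A relative cochain $\phi\in C^*(\tg,\fl)$ is an invariant form on $\cx$. Its
pull-back along a smooth map $M\to\cx$ is $\phi(k^{-1}dk,\dots,k^{-1}dk)$, where
$k$ is any local smooth lift to $\ck$.

\medskip\noindent
{\bf (I)} (\cite[Theorem 1.6]{K1}.) \emph{Integration of these forms over smooth
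simplices induces an isomorphism of graded algebras
$H^*(\tg,\fl)\simeq H^*(\cx)$.}

\medskip
Call a graded ideal $I\subset\Wed\fu$ \emph{admissible} if it has finite
codimension and is stable under $\fl$, $d$ and $\partial$. By \eqref{cartan} it
is then stable under $\ad\fp$. For such an ideal set
\begin{gather*}
B_I:=(\Wed\fu/I)\otimes(\Wed\fu^-/\bar I),\qquad
\cz_I:=\bigcup_{w\in\cw_I}\cb w\cp/\cp,\\
\text{where}\quad
\cw_I:=\{w\in\cw':M_w\not\subset I\}=\{w\in\cw':e_w\in I^\perp\}.
\end{gather*}
Here $I^\perp\subset\Wed\fu^-$ is the annihilator of $I$. Restricting cochains
to $I^\perp\otimes\overline{I^\perp}$ gives an algebra homomorphism
$r:C^*(\tg,\fl)\to B_I^\fl$. It is surjective by complete reducibility.

We can now state the main theorem.

\begin{theorem}\label{main}
{\rm(a)} Let $I$ be admissible. Then the differential of $C^*(\tg,\fl)$ descends
to a differential $D$ of $B_I^\fl$, the set $\cz_I$ is closed in $\cx$, and
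there is an isomorphism of graded algebras
\[
H^*(B_I^\fl,D)\simeq H^*(\cz_I)
\]
under which $r$ induces the restriction map $H^*(\cx)\to H^*(\cz_I)$.

{\rm(b)} Every finite union $\cz$ of Schubert varieties of $\cx$ equals $\cz_I$
for some admissible $I$. There is a largest such $I$. It consists of the forms
on $\tg/\fp$ that vanish on all the subspaces $p\cdot\fn_w$, for $p\in\cp$ and
$\cx_w\subset\cz$.

{\rm(c)} Let $\fri\subset\fu$ be an ideal of $\fp$ of finite codimension. Then
the ideal $I$ generated by $\fri$ and $d\fri$ is admissible, and $\cw_I$
consists of those $w\in\cw'$ for which $\Phi_w$ contains no root of $\fri$.
\end{theorem}

Four lemmas prepare the proof. The first two give part (a).

\begin{lemma}\label{count}
Let $I$ be admissible. Then $H^*(\Wed\fu/I,d)\simeq\bigoplus_{w\in\cw_I}M_w$.
Moreover, the differential descends to $B_I^\fl$, and
$\dim H^*(B_I^\fl,D)=\#\cw_I$.
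\end{lemma}

\begin{proof}
Both $d$ and $\partial$ act on $\Wed\fu/I$. By (L), $\Box$ is diagonalizable,
and it commutes with $d$ and $\partial$. On an eigenspace with eigenvalue
$c\ne0$, the operator $\partial/c$ is a contracting homotopy. The zero
eigenspace is the image of $\bigoplus M_w$, and $d$ vanishes on it. This proves
the first assertion.

Let $\{u_a\}$ be a basis of $\fu$ consisting of root vectors, and $\{u^a\}$ the
dual basis of $\fu^-$. We regard forms on $\tg/\fl=\fu^-\oplus\fu$ as formal
sums of elements of $\Wed\fu\otimes\Wed\fu^-$. The differential on invariant
forms is the restriction of the derivation determined by
$Dz(v,v')=-\ip{z,[v,v']}$, for $z,v,v'\in\fu^-\oplus\fu$. By invariance of the
form,
\[
Dx=dx+\sum_au^a\wedge[u_a,x],\qquad Dy=\bar dy+\sum_au_a\wedge[u^a,y]
\qquad(x\in\fu,\ y\in\fu^-),
\]
where $\bar d$ is the conjugate of $d$. Therefore
\begin{equation}\label{D}
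D=d+\bar d+\sum_a\mu(u^a)\ad_1(u_a)+\sum_a\mu(u_a)\ad_2(u^a),
\end{equation}
where $\ad_j$ acts on the $j$-th tensor factor only. Each term preserves
$I\otimes\Wed\fu^-+\Wed\fu\otimes\bar I$. So $D$ descends to $B_I$, and
$D^2=0$ on $B_I^\fl$ because $r$ is surjective.

Filter the finite dimensional complex $B_I^\fl$ by the height of the first
factor. The operator $d+\bar d$ preserves this height, and the two sums in
\eqref{D} raise it. The first page of the spectral sequence is thus
\begin{equation}\label{E1}
\bigoplus_{v,w\in\cw_I}[M_v\otimes\overline{M_w}]^\fl .
\end{equation}
Since $\overline{M_w}\simeq M_w^*$, this consists of one line, of degree
$2\ell(w)$, for each $w\in\cw_I$. All these degrees are even, so the spectral
sequence degenerates.
\end{proof}

For $w\in\cw'$ define the finite dimensional space
\[
N_w=N_w^\fp:=\sum_{p\in\cp}\Wed(p\cdot\fn_w)=U(\fp)\cdot\Wed\fn_w
\ \subset\ \Wed(\tg/\fp).
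\]
It is the smallest subspace that contains $e_w$ and is stable under $\fp$ and
under contractions with elements of $\fu$. Hence, for admissible $I$,
\begin{equation}\label{contain}
N_w\subset I^\perp\qquad\text{for all }w\in\cw_I .
\end{equation}

\begin{lemma}\label{integral}
Let $I$ be admissible and $w\in\cw_I$. Then evaluation on $[\cx_w]$, as a linear
form on $H^*(\tg,\fl)$, factors through $H^*(B_I^\fl,D)$.
\end{lemma}

\begin{proof}
Let $f:M\to\cx_w$ be a Bott--Samelson resolution. As a smooth manifold, $M$ is a
quotient of a product of rank one subgroups of $\ck$, so $f$ has local smooth
lifts $k$ to $\ck$. By (I), evaluation on $[\cx_w]$ is induced by
$\phi\mapsto\int_Mf^*\phi$. This linear form on cochains kills coboundaries.
As $r$ is a surjective map of complexes, it suffices to show that $f^*\phi=0$
whenever $r(\phi)=0$.

A dense open subset of $M$ maps diffeomorphically onto the cell $\cb w\cp/\cp$.
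On this subset we can write $k=u\dot wp$. Here $\dot w$ represents $w$, $p$
takes values in $\cp$, and $u$ takes values in the unipotent group with Lie
algebra $\Ad(\dot w)\fn_w$. Then
\[
k^{-1}dk\equiv\Ad(p^{-1})\Ad(\dot w^{-1})(u^{-1}du)\pmod\fp .
\]
So, at a given point, the $\fu^-$-component of $k^{-1}dk$ takes values in
$V=p^{-1}\cdot\fn_w$. The $\fu$-component is its conjugate. By \eqref{contain},
$\phi$ vanishes on $\Wed V\otimes\Wed\bar V$. Hence $f^*\phi$ vanishes on a
dense set, and so everywhere.
\end{proof}

The next two lemmas give part (b).

\begin{lemma}\label{stable}
For $w\in\cw'$, the annihilator $N_w^\perp\subset\Wed\fu$ is admissible.
\end{lemma}

\begin{proof}
Let $\ca$ be the algebra of operators on $\Wed\fu$ generated by $\mu(\fu)$ and
$\ad\fp$. By the minimality of $N_w$,
\[
N_w^\perp=\{z:\ \ip{az,e_w}=0\text{ for all }a\in\ca\}.
\]
This is a graded $\fp$-stable ideal of finite codimension.

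We claim that $[\partial,\ca]\subset\ca$ and $[d,\ca]\subset\ca$, where the
commutators are graded. For $\partial$ this follows from \eqref{cartan} and
$[\partial,\ad\fp]=0$. For $d$, we have $[d,\mu(x)]=\mu(dx)$ and
$[d,\ad\fl]=0$. For $x\in\fu$, the Jacobi identity gives
\[
[d,\ad x]=-[d,[\partial,\mu(x)]]=-[\Box,\mu(x)]+[\partial,\mu(dx)].
\]
This lies in $\ca$ because $\Box\in\ca$ by (L). The claim follows.

Now let $\delta$ be $d$ or $\partial$, let $z\in N_w^\perp$, and let $a\in\ca$
be homogeneous. Then
\[
\ip{a\delta z,e_w}=\pm\ip{\delta az,e_w}\pm\ip{[\delta,a]z,e_w}.
\]
The first term vanishes because $e_w$ annihilates the image of $\delta$, and
the second by the claim. Thus $\delta z\in N_w^\perp$.
\end{proof}

\begin{lemma}\label{bruhat}
If $v,w\in\cw'$ and $e_v\in N_w$, then $v\le w$.
\end{lemma}

\begin{proof}
Let $w_0$ be the longest element of $\cw_\fl$ and $\fn^-_\fl=\fn^-\cap\fl$. We
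first show that
\begin{equation}\label{fibre}
N^\fb_{ww_0}=\Wed\fn_\fl^-\otimes N^\fp_w .
\end{equation}
The projection $\pi:\tg/\fb\to\tg/\fp$ is $\cb$-equivariant, and
$\fn_{ww_0}=\pi^{-1}(\dot w_0\cdot\fn_w)$. Hence
$b\cdot\fn_{ww_0}=\fn_\fl^-\oplus b\dot w_0\cdot\fn_w$ for $b\in\cb$, and the
left side of \eqref{fibre} equals
$\Wed\fn^-_\fl\otimes U(\fb)\cdot\Wed(\dot w_0\cdot\fn_w)$. The subspace
$\fn_w\subset\tg/\fp$ is the image of the Lie algebra $\Ad(\dot w^{-1})\fb$,
which contains $\fb\cap\fl$. So $\dot w_0\cdot\fn_w$ is stable under
$\fn_\fl^-$. Since $U(\fp)=U(\fb)U(\fn_\fl^-)$, we get \eqref{fibre}.

For $u\in\cw$ put $\Omega_u=\rho+\wt(N_u^\fb)$, where $\wt$ denotes the set of
weights. We prove by induction on $\ell(u)$ that
\begin{equation}\label{hull}
\Omega_u\subset\operatorname{conv}\{y^{-1}\rho:\ y\le u\}.
\end{equation}
This is clear for $u=1$. Let $u=u's>u'$, where $s$ is the reflection in a simple
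root $\al$. Let $\fp_\al=\fb\oplus\bc f_\al$ be the corresponding minimal
parabolic subalgebra. By \eqref{fibre} applied to $\fp_\al$,
\[
\Omega_u=\{\rho,s\rho\}+\wt(N_{u'}^{\fp_\al}).
\]
So $\Omega_u$ is stable under $s$. Also
$N_{u'}^{\fp_\al}=\sum_{j\ge0}f_\al^j\,\pi(N^\fb_{u'})$, where $\pi$ is now the
projection for $\fp_\al$. Thus $\Omega_u\subset\Omega_{u'}-\bz_{\ge0}\al$.
Applying this to $\lambda\in\Omega_u$ and to $s\lambda$, we find
$\lambda_1,\lambda_2\in\Omega_{u'}$ and $a,b\ge0$ with
\[
\lambda=\lambda_1-a\al=s\lambda_2+b\al .
\]
Hence $\lambda$ lies on the segment joining $\lambda_1$ and $s\lambda_2$. If
$y\le u'$, then $y\le u$ and $ys\le u$. This proves \eqref{hull}.

Suppose now that $e_v\in N_w$. By \eqref{fibre} and \eqref{hull}, $\rho$ is a
convex combination of the weights $vy^{-1}\rho$ with $y\le ww_0$. But
$\rho-vy^{-1}\rho$ is a nonempty sum of positive roots unless $y=v$. So
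$v\le ww_0$. The projection $\cw\to\cw'$ preserves the Bruhat order, whence
$v\le w$.
\end{proof}

\refstepcounter{theorem}
\begin{proof}[{\rm\bf\thetheorem}\quad Proof of Theorem \ref{main}]
(a) By (I) and Lemma~\ref{integral}, evaluation on the classes $[\cx_w]$,
$w\in\cw_I$, factors as
\[
H^*(\cx)\xrightarrow{\ r\ }H^*(B_I^\fl,D)\longrightarrow\bc^{\cw_I}.
\]
The composite is surjective. By Lemma~\ref{count}, the second map is therefore
bijective. So the algebra homomorphism $r$ is surjective on cohomology, and its
kernel is spanned by the $\eps^w$ with $w\notin\cw_I$.

In particular, this span is an ideal. By the Chevalley formula
\cite[Chapter XI]{K2}, the product of $\eps^v$ with an ample class contains,
with positive coefficient, every $\eps^w$ such that $w$ covers $v$ in $\cw'$.
Hence the complement of $\cw_I$ is closed upwards in the Bruhat order, that is,
$\cz_I$ is closed. The restriction $H^*(\cx)\to H^*(\cz_I)$ is then surjective
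with the same kernel as $r$.

(b) The ideal described is $I=\bigcap N_w^\perp$, taken over the $w\in\cw'$ with
$\cx_w\subset\cz$. It is admissible by Lemma~\ref{stable}. The weight of $e_v$
has multiplicity one, so $e_v$ lies in $I^\perp=\sum N_w$ if and only if it lies
in one of the $N_w$. By Lemma~\ref{bruhat}, $\cz_I=\cz$. By \eqref{contain}, $I$
contains every admissible ideal with this property.

(c) The ideal $I$ is graded, has finite codimension, and is stable under $\fl$
and $d$. By (L) it is stable under $\Box$. It is spanned by the elements
$x\wedge z$ and $d(x\wedge z)$, with $x\in\fri$ and $z\in\Wed\fu$. Since
$[\fri,\fu]\subset\fri$,
\[
\partial(x\wedge z)=-x\wedge\partial z-(\ad x)z\in I,
\]
and consequently
$\partial d(x\wedge z)=\Box(x\wedge z)-d\partial(x\wedge z)\in I$. So $I$ is
admissible. Finally, $e_w$ annihilates the image of $d$. It therefore lies in
$I^\perp$ exactly when it annihilates all $x\wedge z$, that is, when
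$\ip{\fri,\fn_w}=0$. The roots in $\Phi_w$ have multiplicity one, so this is the
stated condition.
\end{proof}

\begin{remark}
For $\fri=[\fu,\fu]$ the algebra $B_I$ is generated in heights $\pm1$, and
\eqref{D} shows that $D=0$. Then $B_I^\fl\simeq H^*(\cz_I)$. This is the
situation of \cite{K3,K4,R}. In the same case, for the affine Grassmannian, the
first assertion of Lemma~\ref{count} is Kostant's decomposition indexed by the
abelian ideals of a Borel subalgebra \cite{Ko2}.
\end{remark}

\section{The algebras $B_m^\fg$ and the nilpotency of $S$}

From now on $\tg$ is the untwisted affine Kac--Moody algebra of $\fg$, with
$\fl=\fg+\fh$ and $\fu=\fg\otimes t\bc[t]$. Thus $\cx=\cy$. Let $K$ be the
simply-connected compact group with complexified Lie algebra $\fg$. The space
$\cy$ is identified with the group of based polynomial loops in $K$, which is
homotopy equivalent to the based loop group $\Omega K$ \cite{GR}.

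Let $1=r_1<r_2\le\dots\le r_\ell$ be the exponents of $\fg$, and let
$P_1,\dots,P_\ell$ be basic invariant polynomials, of degrees $r_i+1$. Their
transgressions are primitive generators of $H^*(K)$. Let
$x_i\in H^{2r_i}(\Omega K)$ be the suspensions of these generators, obtained by
pulling back to $\Omega K\times S^1$ and integrating over $S^1$. The $x_i$ are
primitive, and
\[
H^*(\cy)=\bc[x_1,\dots,x_\ell]
\]
(see \cite[\S4.11]{PS}).

\begin{theorem}\label{level}
Let $m\ge1$ and $\nu=m(h-1)+1$.

{\rm(a)} $H^*(B_m^\fg,D)\simeq H^*(\cy_{m+1})$ as graded algebras.

{\rm(b)} This algebra is generated by $S,x_2,\dots,x_\ell$, with no relations in
degree less than $2\nu$. Its quotient by the ideal $\ip{x_2,\dots,x_\ell}$ is
$\bc[S]/\ip{S^\nu}$.

{\rm(c)} $S^\nu=0$ in $A_m$.
\end{theorem}

We need cocycles for the $x_i$, the images of the Schubert classes modulo
$x_2,\dots,x_\ell$, and the dimension of the first cell outside $\cy_{m+1}$.

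\subhead{The generators of $H^*(\Omega K)$}

In this subsection $X_n$, for $n\in\bz$, is the $\fg$-valued linear form on
$\fg[t,t^{-1}]$ giving the coefficient of $t^n$. We put $X=\sum_{n\ne0}X_nt^n$
and $F=[X,X]=\sum F_nt^n$. The next lemma follows the idea of Kumar's proof of
part (i) in \cite{K3}. We choose representatives that do not involve $X_0$.

\begin{lemma}\label{cocycle}
Under {\rm(I)}, the class $x_1$ is represented by a nonzero multiple of
$\sum_{n>0}n\ip{X_n,X_{-n}}$. For $i\ge2$, the class $x_i$ is represented by a
relative cocycle each term of which is divisible by a component of some $F_n$.
\end{lemma}

\begin{proof}
Let $P=P_i$, viewed as a symmetric multilinear form. For $\fg$-valued $1$-forms
$a,a'$, let $\Theta_s$ be the curvature of $a+s(a'-a)$, and let
\[
T(a,a')=\int_0^1P(a'-a,\Theta_s,\dots,\Theta_s)\,ds
\]
be the Chern--Simons form \cite{CS}. Its differential is a constant multiple of
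$P(\Theta_1,\dots,\Theta_1)-P(\Theta_0,\dots,\Theta_0)$, and
$T(a,a')+T(a',a'')-T(a,a'')$ is exact.

Apply this to $a=X_0$ and $a'=X_0+X$, in the algebra of cochains on
$\fg[t,t^{-1}]$ with values in differential forms in $t$. The tautological form
$X_0+X$ satisfies the Maurer--Cartan equation for the cochain differential.
This gives
\[
\Theta_s=\tfrac12(s-1)F_0+\tfrac12(s^2-s)F+s\,dt\wedge\frac{dX}{dt}.
\]
Put $\psi=\int_{S^1}T(X_0,X_0+X)$. This cochain does not involve $X_0$, and it is
invariant under $\fg$ and loop rotation. So it lies in $C^{2r_i}(\tg,\fl)$. It
is closed, because $\Theta_0$ does not involve $dt$, while
$P(\Theta_1,\dots,\Theta_1)$ involves $dt$ at least twice. Every term of $\psi$
contains exactly one factor $dX/dt$ and $r_i-1$ factors $F$ or $F_0$. Hence
$\psi$ has the shape asserted in the lemma.

It remains to identify the class of $\psi$. Let $M\to\cy$ be a Bott--Samelson
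manifold, and $\gamma:M\times S^1\to K$ the corresponding family of based loops.
The form $X_0+X$ pulls back to $\vartheta=\gamma^{-1}d_M\gamma$, and $X_0$ pulls
back to the constant term $\vartheta_0$ of $\vartheta$. Modulo exact forms,
\[
T(0,\gamma^{-1}d\gamma)\equiv T(0,\vartheta_0)+T(\vartheta_0,\vartheta)
+T(\vartheta,\gamma^{-1}d\gamma).
\]
The first term on the right does not involve $dt$. The third vanishes, because
there both $a'-a$ and $\Theta_s$ are divisible by $dt$. The left side is the
pull-back of the transgression of $P$, up to a nonzero constant independent of
$M$. Integrating over $M\times S^1$, we see that $[\psi]$ agrees with a fixed
nonzero multiple of $x_i$ on all Schubert cycles.
\end{proof}

For $w$ indexing a cell of $\cy_2$, the next lemma should be compared with
\cite[Corollary 1]{CF}.

\begin{lemma}\label{coefficient}
For every $w\in\cw'$ there is $c_w\ne0$ such that
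$\eps^w\equiv c_wx_1^{\ell(w)}$ modulo $\ip{x_2,\dots,x_\ell}$.
\end{lemma}

\begin{proof}
Let $\sigma\in H_2(\Omega K)$ be the class of the Schubert curve. Let
$s_0,\dots,s_\ell$ be the simple reflections, and $a_i^\vee>0$ the coefficients
of the canonical central element in the simple coroots. By
\cite[Proposition 2.17]{LS}, which rests on work of Peterson and Lam, the
Pontryagin product satisfies
\[
\sigma\cdot[\cx_v]=\sum a_i^\vee\,[\cx_{s_iv}],
\]
summed over the $i$ with $s_iv>v$ and $s_iv\in\cw'$. Every final segment of a
reduced word for $w$ represents an element of $\cw'$. So, with $p=\ell(w)$, we
have $\eps^w(\sigma^p)>0$.

The class $\sigma^p$ is represented by a product map $(S^2)^p\to\Omega K$. A
primitive class pulls back to the sum of its pull-backs to the factors, so $x_i$
pulls back to zero for $i\ge2$. If $c_w$ is the coefficient of $x_1^p$ in
$\eps^w$, it follows that $c_w\,x_1^p(\sigma^p)=\eps^w(\sigma^p)\ne0$.
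\end{proof}

Recall that $w\in\cw'$ corresponds to the dominant alcove $w^{-1}C$. If $x$ is
an interior point of this alcove and $\delta$ is the basic imaginary root, then
\begin{equation}\label{inv}
\Phi_w=\{n\delta-\al:\ \al>0,\ 1\le n<\al(x)\},\qquad
\ell(w)=\sum_{\al>0}\lfloor\al(x)\rfloor ,
\end{equation}
where $\al$ runs over the positive roots of $\fg$. The alcove lies in $(m+1)C$
if and only if $\theta(x)<m+1$, where $\theta$ is the highest root.

\begin{lemma}\label{length}
The least length of an element $w\in\cw'$ with $w^{-1}C\not\subset(m+1)C$ is
$\nu=m(h-1)+1$.
\end{lemma}

\begin{proof}
For a positive root $\al\ne\theta$ we have $\al(\theta^\vee)\in\{0,1\}$. Also
$\sum_{\al>0}\al(\theta^\vee)=2h-2$. So the roots with $\al(\theta^\vee)=1$ form
$h-2$ pairs $\{\al,\theta-\al\}$. If $\theta(x)>m+1$, then $\theta$ contributes
at least $m+1$ to the sum in \eqref{inv}, and each pair contributes at least
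$m$. Thus $\ell(w)\ge m+1+m(h-2)=\nu$.

For equality, choose a small real $y$ with $\theta(y)=0$, with $\al(y)\ne0$ for
all roots $\al\ne\pm\theta$, and with $\al(y)>0$ for the positive roots
orthogonal to $\theta$. Put
\[
x=\Bigl(\frac{m+1}2+\eta\Bigr)\theta^\vee+y,
\]
where $\eta>0$ is small compared with all these $|\al(y)|$ and with $1$. The
point $x$ is dominant and lies on no wall. The root $\theta$ contributes $m+1$,
and the roots orthogonal to $\theta$ contribute $0$. The two roots of a pair
take the values $\frac{m+1}2+\eta\pm\al(y)$, whose integer parts add up to $m$.
\end{proof}

\refstepcounter{theorem}
\begin{proof}[{\rm\bf\thetheorem}\quad Proof of Theorem \ref{level}]
(a) Apply Theorem~\ref{main}(c) with $\fri=\fg\otimes t^{m+1}\bc[t]$. By
\eqref{inv}, $\cz_I=\cy_{m+1}$. Dividing by $\fri$ and $\bar\fri$ sets $X_n=0$
for $|n|>m$. After this, an element $F_n$ with $|n|>m$ involves only indices of
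the same sign as $n$. So the relations $d\fri$ and $\bar d\,\bar\fri$ become the
components of these $F_n$. Hence $B_I=B_m$, and the derivation \eqref{D} is
given by $DX_n=-\frac12F_n$.

The complex $B_m^\fg$ is a quotient of $C^*(\fg[t,t^{-1}],\fg)$, so $D^2=0$ on
it. It splits according to total height, and the summand of height zero is
$B_I^\fl$. The filtration of Lemma~\ref{count} applies to the other summands as
well. As in \eqref{E1}, their first pages consist of spaces
$[M_v\otimes\overline{M_w}]^\fg$ with $M_v$ and $M_w$ of different heights. The
identity $|w^{-1}\rho|^2=|\rho|^2$ says that the Casimir element of $\fg$ acts
on $M_w$ by $2h$ times its height. So these spaces vanish, and
$H^*(B_m^\fg,D)=H^*(B_I^\fl,D)$. Now use Theorem~\ref{main}(a).

(b) The algebra in (a) is the quotient of $\bc[x_1,\dots,x_\ell]$ by the span of
the $\eps^w$ with $w^{-1}C\not\subset(m+1)C$. By Lemma~\ref{cocycle}, $x_1$ maps
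to a nonzero multiple of $S$. By Lemma~\ref{length}, the span begins in degree
$2\nu$. By Lemma~\ref{coefficient}, its image modulo $x_2,\dots,x_\ell$ is the
ideal generated by $x_1^\nu$.

(c) The projection $B_m\to A_m$ kills the image of $D$. It thus induces a
homomorphism $H^*(B_m^\fg,D)\to A_m^\fg$. By Lemma~\ref{cocycle} this
homomorphism kills $x_2,\dots,x_\ell$, so (c) follows from (b).
\end{proof}

\section{A Question}

Part (iii) of the conjecture and Theorem~\ref{level}(b) suggest that
$S^{m(h-1)}$ should be nonzero in $A_m$. In fact this depends on the type.

\begin{proposition}\label{sharp}
{\rm(a)} $S^{m\ell}\ne0$ in $A_m$. In particular, in types $A$ and $C$ the order
of nilpotency of $S$ in $A_m$ is exactly $m(h-1)+1$.

{\rm(b)} In type $G_2$, $S^{m(h-1)}=0$ in $A_m$ for all sufficiently large $m$.
\end{proposition}

\begin{proof}
(a) Restrict every $X_n$ to a Cartan subalgebra of $\fg$. Then all $F_n$ vanish,
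and $S$ becomes a nondegenerate $2$-form on a space of dimension $2m\ell$. In
types $A$ and $C$ we have $\ell=h-1$.

(b) Here $h-1=3$, and $\Wed\fg/\ip{[X_1,X_1]}$ vanishes in degrees above $3$
\cite[\S2]{EK}. Put $V=\Wed^3\fg$. The dual $Q$ of $A_1^6$ is therefore a
subspace of $V\otimes V\subset\Wed^6(\fg\otimes\bc^2)$. It is a $GL_2$-module
whose only weight is $(3,3)$, so $SL_2$ acts trivially on it. The Weyl element
of $SL_2$ interchanges the factors of $V\otimes V$. Hence $Q$ consists of
symmetric tensors, and so does
\[
Q_k:=\bigcap_{i=0}^{k-2}V^{\otimes i}\otimes Q\otimes V^{\otimes(k-i-2)} .
\]

We claim that $(A_m^{6m})^*=Q_{2m}$. Give $X_n$ the weight $n^2$. Up to nonzero
scalars, the lowest weight terms of the $F_n$ include all $[X_a,X_a]$, and all
$[X_a,X_b]$ with $a,b$ consecutive in the list $-m,\dots,-1,1,\dots,m$. Modulo
these terms only the multidegree $(3,\dots,3)$ survives in degree $6m$, and the
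dual of what survives is $Q_{2m}$. So $\dim A_m^{6m}\le\dim Q_{2m}$. On the
other hand, by symmetry, $Q_{2m}$ annihilates the ideal generated by all the
$[X_a,X_b]$. Thus $Q_{2m}\subset(A_m^{6m})^*$, which proves the claim.

Let $J\subset\bc[V]$ be the ideal generated by the quadrics that annihilate $Q$.
By the claim, $A_m^{6m}$ is the part of degree $2m$ of $\bc[V]/J$. The component
of $S^{3m}$ of multidegree $(3,\dots,3)$ is a multiple of
$\prod_{n=1}^m\ip{X_n,X_{-n}}^3$. So $S^{3m}$ corresponds to a multiple of
$q^m$, where $q$ is the quadratic form on $V$ induced by $\ip{\;,\;}$. By the
Nullstellensatz it suffices to show that $q(v)=0$ whenever $v\ne0$ and
$v\otimes v\in Q$.

Let $\{b_i\}$ and $\{b^i\}$ be dual bases of $\fg$, and let $\iota$ denote
contraction. The $SL_2$-invariance of $v\otimes v$ gives
$\sum_i(b_i\wedge v)\otimes\iota(b^i)v=0$. These are the Pl\"ucker relations, so
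$v=v_1\wedge v_2\wedge v_3$. The relation $[X_1,X_1]=0$ gives
\[
[v_1,v_2]\otimes v_3+[v_2,v_3]\otimes v_1+[v_3,v_1]\otimes v_2=0,
\]
so the $v_i$ commute. Then $\ip{v_i,v_j}$ depends only on the semisimple parts
of $v_i$ and $v_j$, and these parts lie in a common Cartan subalgebra. That
subalgebra has dimension $2$, whence $q(v)=\det(\ip{v_i,v_j})=0$.
\end{proof}

For every $\fg$, the order of nilpotency of $S$ in $A_m$ thus lies between
$m\ell+1$ and $m(h-1)+1$. We leave the following open.

\begin{question}
What is this order for $m\ge2$ outside types $A$ and $C$? In particular, are $A$
and $C$ the only types in which the upper bound is attained for all $m$?
\end{question}

\end{document}
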